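\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\epsilon}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\emp}{\widehat{f}}

\title{Robust Proper Learning of Log-concave Distributions\\ by Sorting and Convex Hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of fitting a log-concave density, on the reals or on the integers,
to samples from an arbitrary distribution. Diakonikolas, Kane and Stewart proved that
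$n=O(\eps^{-5/2})$ samples and $\widetilde O(n^{8/5})$ time suffice to reach total variation
error $O(\opt)+\eps$, where $\opt$ is the error of the best log-concave density.
We give a short proof of their theorem that handles both domains at once.

Our algorithm cuts the line at prescribed order statistics and places a window around a density
estimate at each end of each piece. It then widens windows greedily until a log-concave function
passes through all of them. No other learner is called and no optimization problem is solved.
The analysis uses only the VC inequality and elementary convexity.
The running time also improves, to $O(n\log n)$.
\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

A density estimator for a family of distributions is \emph{proper} if its output belongs to the
family. It is \emph{robust}, or \emph{agnostic}, if its error is comparable to that of the best
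member of the family, whatever distribution produced the data. One would like both properties
together, with few samples and little computation.

For log-concave densities in one dimension, each property alone has a standard solution.
Maximum likelihood is proper, but one distant outlier can ruin it. Piecewise linear estimators
can be made robust, but their output need not be log-concave. Diakonikolas, Kane and
Stewart~\cite{DKS16} obtained both properties in polynomial time, through a long chain of
approximations. The purpose of this paper is to give a direct route.

\subsection{Our Results and Comparison to Prior Work}

Throughout, the domain $D$ is $\R$ or $\Z$. A density on $\Z$ is a probability mass function.

\begin{definition}\label{def:lc}
A function $u:D\to[0,\infty)$ is \emph{log-concave} if $u(x)\ge u(a)^{1-s}u(b)^s$ whenever
$0<s<1$ and the points $a$, $b$ and $x=(1-s)a+sb$ lie in $D$.
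The set of log-concave densities on $D$ is $\mathcal{LC}(D)$.
\end{definition}

On $\Z$ this is equivalent to the usual requirement that $u(x)^2\ge u(x-1)u(x+1)$ and that the
support be an interval. We prove the following.

\begin{theorem}[Main Result]\label{thm:main}
Let $0<\eps<1$, let $f$ be any density on $D$, and put $\opt=\inf_{q\in\mathcal{LC}(D)}\dtv(f,q)$.
From $n=O(\eps^{-5/2})$ independent samples of $f$ one can compute, in time $O(n\log n)$,
a density $\bar h\in\mathcal{LC}(D)$ for which
\[
\dtv(\bar h,f)\le O(\opt)+\eps
\]
holds with probability at least $9/10$.
\end{theorem}

With running time $\widetilde O(n^{8/5})$, this is the main theorem of~\cite{DKS16}.
That paper asks whether near-linear time is possible. Theorem~\ref{thm:main} shows that it is,
and we know of no earlier answer.

The proof in~\cite{DKS16} calls the piecewise polynomial learner of~\cite{ADLS17}, and proves a
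piecewise linear approximation theorem in order to apply it. It then estimates location and scale,
bounds the tails, and approximates a second time on a uniform grid. Finally it rounds values and
slopes while preserving concavity, and finds a shortest path in a graph whose weights are computed
by numerical root finding.

Here the external learner is replaced by an explicit formula, and the two approximation arguments
are replaced by one. The rounding, the graph and the root finding are replaced by a greedy loop
with a one-paragraph analysis. Moments and exponential tail bounds are not needed.

\subsection{Related Work}

\paragraph{Learning Log-concave Distributions.}
Efficient robust learners that are not proper appear in~\cite{CDSS14,ADLS17,HJOR20} and, for the
Hellinger distance, in~\cite{CL26}. Baraud, Halconruy and Maillard~\cite{BHM22} give a robust
proper estimator on $\R$ with the rate $n^{-2/5}$. It is defined by a min--max problem over the
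whole class, and we are not aware of an efficient implementation.

\paragraph{Sources of the Ideas Used Here.}
From~\cite{DKS16} we keep the plan of fitting a piecewise exponential function to a piecewise
linear estimate. Controlling the sample on unions of intervals follows~\cite{DL01,CDSS14}.
Cutting at order statistics is classical, and so are meshes graded by a power law. Our linear
estimate, which matches the empirical masses of the two halves of a cell, is the degree-one rule of
Hao, Jain, Orlitsky and Ravindrakumar~\cite{HJOR20}. The Lipschitz bound in Lemma~\ref{lem:recip}
is a form of the monotone hazard rate property of log-concave densities~\cite{BB05}.
Taking the hull of shifted data points is standard in $L_\infty$ convex regression; see
\cite[Appendix~A]{DGRW19}. The charging argument in Proposition~\ref{prop:fit} is the one used for
weighted vertex cover and hitting set by Bar-Yehuda and Even~\cite{BE81}. We apply it to violated
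triples, which are familiar from convexity testing~\cite{PRR03}.

\subsection{Overview of our Techniques}

The proof rests on two observations. The first is structural. If $q$ is a log-concave density,
then $1/q$ is convex, and its slope is at most $1/t$ wherever both tails have mass at least $t$.
On a cell of small mass $p$, across which this slope grows by $\Delta$, linear and exponential
interpolation of $q$ both have error $O(p^2\Delta)$. If we cut at tail masses proportional to
$(i/k)^3$ for $i=1,\dots,k$, these errors add up to $O(k^{-2})$. So a good partition can be read
off the sorted sample. The sampling error $\sqrt{k/n}$ is of the same order when $n$ is about $k^5$.

The second observation is algorithmic. If no log-concave function passes through a collection of
vertical windows, then at most three of the windows already conflict, and a convex hull finds them.
The best log-concave fit misses at least one of the three. Widening all three therefore spends at
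most three times what is necessary.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and states two basic tools. Section~\ref{sec:proof} proves
Theorem~\ref{thm:main}, and Section~\ref{sec:disc} mentions remaining questions.

\section{Preliminaries}\label{sec:prelim}

All intervals are subsets of $D$. The \emph{size} $|I|$ of an interval is its length on $\R$ and
its cardinality on $\Z$. We write $u(I)$ for the integral or sum of $u$ over $I$, and $\|u\|_1^I$
for that of $|u|$, omitting $I$ when $I=D$. Thus $\dtv(f,q)=\frac12\|f-q\|_1$.
Arithmetic, comparisons, $\exp$ and $\log$ take unit time. All implied constants are absolute.

The empirical distribution $\emp$ assigns to a set the fraction of the $n$ samples that lie in it.
Our only probabilistic tool is the following.

\begin{fact}[VC inequality; {\cite[Chapters~3 and~4]{DL01}}]\label{fact:vc}
Let $\mathcal A_N$ be the class of unions of at most $N$ intervals, which has VC dimension $2N$.
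Then $\mathbb E\sup_{A\in\mathcal A_N}|\emp(A)-f(A)|=O(\sqrt{N/n})$.
\end{fact}

A \emph{cell} is a bounded interval $I$ of positive size. Its \emph{endpoints} are $a=\inf I$ and
$b=\sup I$, and $\partial I=\{a,b\}$. Note that $b-a\le|I|$. On $\Z$ a cell contains its endpoints
and may be a single point. The \emph{halves} of $I$ are
$I^-=\{x\in I:x\le\frac{a+b}2\}$ and $I^+=\{x\in I:x\ge\frac{a+b}2\}$.

\begin{lemma}\label{lem:halves}
On every cell $I$ there is an affine function $g_I$ with $g_I(I^-)=\emp(I^-)$ and
$g_I(I^+)=\emp(I^+)$. Moreover, every affine function $\ell$ satisfies
\[
|I|\max_{\partial I}|\ell|\le 4\max\{|\ell(I^-)|,|\ell(I^+)|\}.
\]
\end{lemma}

\begin{proof}
For a single point, take $g_I$ constant; the inequality is trivial. Otherwise let $c^\pm$ be the
midpoint of $I^\pm$, so that $\ell(I^\pm)=|I^\pm|\,\ell(c^\pm)$. Then $g_I$ is the line through the
two points $(c^\pm,\emp(I^\pm)/|I^\pm|)$. The points $c^\pm$ are symmetric about $\frac{a+b}2$ and
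at distance at least $\frac{b-a}4$ from it, so $\max_{\partial I}|\ell|\le2\max_\pm|\ell(c^\pm)|$.
Finally, $|I|\le2|I^\pm|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: The Algorithm and its Analysis}\label{sec:proof}

\subsection{Approximating a Log-concave Density on a Cell}

In this subsection $q\in\mathcal{LC}(D)$, $t>0$, and $K=[z,z']$ is an interval such that
$q((-\infty,z])\ge t$ and $q([z',\infty))\ge t$.

\begin{lemma}\label{lem:recip}
On $K$, the function $\psi=1/q$ is finite, convex and $(1/t)$-Lipschitz.
\end{lemma}

\begin{proof}
The support of $q$ is an interval that meets both tails, so it contains $K$. Convexity follows from
Definition~\ref{def:lc} and the inequality between geometric and arithmetic means.

Take $x<y$ in $K$, and put $\lambda=y-x$ and $\rho=q(y)/q(x)$. After a reflection we may assume
$\rho\le1$. Since $\log q$ is concave, every $v\ge y$ satisfies $q(v)\le q(y)$ and
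$q(v+\lambda)\le\rho\,q(v)$. Splitting the tail $S=q([y,\infty))$ at $y+\lambda$ gives
$S\le\lambda q(y)+\rho S$. Hence
\[
0\le\psi(y)-\psi(x)=\frac{1-\rho}{q(y)}\le\frac\lambda S\le\frac\lambda t.\qedhere
\]
\end{proof}

When $D=\Z$, extend $\psi$ linearly between consecutive integers. For a cell $I\subseteq K$ with
endpoints $a<b$, let $\Delta_I=\psi'(b-)-\psi'(a+)\ge0$ be the growth of the slope across $I$.
For a single point let $\Delta_I=0$. The slope is monotone and lies in $[-1/t,1/t]$, so
\begin{equation}\label{eq:slopes}
\sum_I\Delta_I\le 2/t\qquad\text{for any family of disjoint cells in }K.
\end{equation}
Let $L_I$ and $G_I$ be the linear and exponential interpolants of $q$. At $x=(1-s)a+sb$ they are
\[
L_I(x)=(1-s)q(a)+sq(b),\qquad G_I(x)=q(a)^{1-s}q(b)^s .
\]
We measure their error by $e_I=|I|\,\sup_I\max\{|q-L_I|,|q-G_I|\}$.

\begin{lemma}\label{lem:cell}
Let $I\subseteq K$ be a cell that is a single point or has $q(I)\le t/2$. Then the values of $q$ on
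$[a,b]$ are within a factor $2$ of each other, and
\[
e_I\le\min\{2q(I),\ 4q(I)^2\Delta_I\}.
\]
\end{lemma}

\begin{proof}
The case of a single point is trivial. Otherwise let $m$ and $M$ be the minimum and maximum of $q$
on $[a,b]$. By Lemma~\ref{lem:recip},
\[
\frac1m-\frac1M\le\frac{|I|}t\le\frac{q(I)}{mt}\le\frac1{2m}.
\]
So $M\le2m$, and $e_I\le|I|M\le2q(I)$.

Let $H$ be the linear interpolant of $\psi$ on $[a,b]$. Its slope is at most $\psi'(b-)$, and the
slope of $\psi$ is at least $\psi'(a+)$, so $H-\psi\le|I|\Delta_I$. Together with log-concavity and
the inequality of the means, this gives
\[
\psi\le 1/G_I\le H\le\psi+|I|\Delta_I\qquad\text{on }[a,b].
\]
Let $x^*=a+b-x$ be the mirror image of $x$. Direct substitution shows that
\[
q(x)-G_I(x)=q(x)G_I(x)\Bigl(\frac1{G_I(x)}-\psi(x)\Bigr),\qquad
L_I(x)-G_I(x)=q(a)q(b)\Bigl(H(x^*)-\frac1{G_I(x^*)}\Bigr).
\]
Both differences therefore lie in $[0,M^2|I|\Delta_I]$. Hence
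$e_I\le(|I|M)^2\Delta_I\le4q(I)^2\Delta_I$.
\end{proof}

\subsection{Main Algorithm}

Suppose we have $N$ disjoint cells, listed from left to right, and an affine function $g_I$ for each
cell $I$. For $u:D\to[0,\infty)$ define
\[
\cost_I(u)=|I|\max_{x\in\partial I}|u(x)-g_I(x)|,\qquad \cost(u)=\sum_I\cost_I(u).
\]
The procedure below keeps a number $w_I\ge0$ for each cell. At each of its endpoints $x$, the cell
$I$ owns the \emph{window} of real values
\[
\bigl[\,g_I(x)-w_I/|I|,\ \ g_I(x)+w_I/|I|\,\bigr].
\]
Thus $u$ passes through all windows of $I$ exactly when $\cost_I(u)\le w_I$.

\begin{center}
\fbox{\parbox{0.93\linewidth}{
\textbf{Algorithm} \texttt{Fit}$(\delta)$

Start with $w_I=0$ for all $I$, and repeat the following.
\begin{enumerate}
\item For each window whose bottom $y$ is positive, plot the point $(x,\log y)$, where $x$ is the
position of the window. Let $\log h$ be the upper convex hull of these points. Outside their
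horizontal range (everywhere, if there are none) let $h=0$.
\item If $h$ passes through every window, return $h$.
\item Otherwise some window, at $x$ say, has its top below $h(x)$. Select it. If $h(x)>0$, also
select the one or two windows that give the vertex or edge of the hull at $x$.
Add $\delta$ to $w_I$ for each cell $I$ that owns a selected window.
\end{enumerate}}}
\end{center}

Step 3 makes sense because $h$ is never below the bottom of a window. By construction $h$ is
log-concave. No hull vertex lies strictly between the endpoints $a,b$ of a cell, so on each cell
\begin{equation}\label{eq:geom}
h\bigl((1-s)a+sb\bigr)=h(a)^{1-s}h(b)^s\qquad(0<s<1).
\end{equation}

\begin{proposition}\label{prop:fit}
For $\delta>0$, \texttt{Fit}$(\delta)$ stops in time $O(N^2+N\cost(0)/\delta)$. Its output satisfies
$\cost(h)\le3\,\cost(u)+3N\delta$ for every log-concave function $u$.
\end{proposition}

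\begin{proof}
Consider an execution of Step 3. If $u$ passes through the selected hull windows, then
$u(x)\ge h(x)$ by log-concavity (trivially, if $h(x)=0$), and so $u$ misses the first selected
window. In all cases, then, $u$ misses a selected window. Hence the step increases some $w_I$ that
is still smaller than $\cost_I(u)$. This can happen to a given cell at most $\cost_I(u)/\delta+1$
times, so Step 3 is executed $R\le\cost(u)/\delta+N$ times. Each execution adds at most $3\delta$ to
$\sum_Iw_I$. At the end, therefore, $\cost(h)\le\sum_Iw_I\le3\delta R$.
For the running time take $u=0$, and recall that the hull of $O(N)$ sorted points can be found in
time $O(N)$~\cite{And79}.
\end{proof}

We can now state the learner. Put $t_i=i^3/(2k^3)$ for $i\ge1$.

\begin{center}
\fbox{\parbox{0.93\linewidth}{
\textbf{Algorithm} \texttt{Learn}$(k)$
\begin{enumerate}
\item Draw $n=2k^5$ samples and sort them. For $1\le i\le k$, let $z_i$ be the $(t_in)$-th smallest
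sample and $z_i'$ the $(t_in)$-th largest. Put $K_i=[z_i,z_i']$.
\item Partition $K_1$ into the points $z_i,z_i'$ and the open intervals between consecutive ones.
The parts of positive size are the cells. There are at most $4k$ of them.
\item With the functions $g_I$ of Lemma~\ref{lem:halves}, compute $h=\texttt{Fit}(k^{-3})$.
\item Return $\bar h=h/h(D)$. If $h(D)=0$, return any fixed log-concave density.
\end{enumerate}}}
\end{center}

The intervals $K_1\supseteq\dots\supseteq K_k$ are nested, and each cell is either contained in
$K_i$ or disjoint from it. By the choice of ranks, even when samples coincide,
\begin{equation}\label{eq:tails}
\emp((-\infty,z_i])\ge t_i,\qquad \emp([z_i',\infty))\ge t_i,\qquad \emp(D\setminus K_i)\le2t_i .
\end{equation}
The \emph{depth} of a cell $I$ is the largest $i$ with $I\subseteq K_i$. Suppose $I$ has depth $i$
and is not a single point. If $i<k$, it lies in $(z_i,z_{i+1})$ or $(z_{i+1}',z_i')$.
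If $i=k$, it contains no sample. In both cases
\begin{equation}\label{eq:mass}
\emp(I)\le t_{i+1}-t_i\le 7t_i/i .
\end{equation}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that \texttt{Learn}$(k)$ runs in time $O(n\log n)$ and has error $O(\opt+k^{-2})$ with
probability at least $9/10$. Taking $k=\lceil C\eps^{-1/2}\rceil$ for a large constant $C$ then
proves the theorem.

\medskip\noindent\emph{Running time.}
Lemma~\ref{lem:halves}, applied to $\ell=g_I$, gives
\begin{equation}\label{eq:zero}
\cost_I(0)\le4\emp(I).
\end{equation}
So $\cost(0)\le4$, and \texttt{Fit} takes time $O(k^4)$. The mass $h(D)$ is a sum of $O(k)$
exponential integrals or geometric series. Apart from sorting, all the work takes time $O(n)$.

\medskip\noindent\emph{The good event.}
Fix $q\in\mathcal{LC}(D)$ with $\dtv(f,q)\le\opt+k^{-2}$. By Fact~\ref{fact:vc} and Markov's
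inequality, there is a constant $C_0\ge1$ such that, with probability at least $9/10$,
\begin{equation}\label{eq:event}
|\emp(A)-q(A)|\le\eta:=\opt+C_0k^{-2}\qquad\text{for all }A\in\mathcal A_{4k}.
\end{equation}
Assume this from now on. On $\R$ assume also that the samples are distinct, which holds almost
surely. It suffices to prove $\dtv(\bar h,q)=O(\eta)$.

Let $d_I$ be the maximum of $|\emp(J)-q(J)|$ over $J\in\{I,I^-,I^+\}$. Choose a maximizing $J$ in
each cell, and group these intervals by the sign of $\emp(J)-q(J)$. Applying \eqref{eq:event} to the
two groups gives $\sum_Id_I\le2\eta$.

Let $r$ be the least integer with $r\ge56$ and $t_r\ge8\eta$. Either $r=56$ or $t_{r-1}<8\eta$, so
$t_{r+1}=O(\eta)$. If $r\ge k$, then $\eta=\Omega(1)$ and there is nothing to prove. So let $r<k$,
and call a cell \emph{inner} if it lies in $K_r$.

Let $r\le i\le k$. By \eqref{eq:tails} and \eqref{eq:event}, both $q((-\infty,z_i])$ and
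$q([z_i',\infty))$ are at least $t_i/2$. By \eqref{eq:mass} and \eqref{eq:event}, a cell of depth $i$
is a single point or has $q(I)\le7t_i/i+\eta\le t_i/4$. Hence \eqref{eq:slopes} holds with $K=K_i$
and $t=t_i/2$, and Lemma~\ref{lem:cell} applies to every inner cell.

\medskip\noindent\emph{Step 1: the interpolation errors are small.}
Every inner cell satisfies
\[
e_I\le4d_I+16\,\emp(I)^2\Delta_I .
\]
Indeed, if $q(I)\le2\emp(I)$ we use the second bound of Lemma~\ref{lem:cell}. Otherwise
$q(I)\le2d_I$, and we use the first.

Single points have $\Delta_I=0$. For any other cell of depth $i$, \eqref{eq:mass} gives
$\emp(I)^2\le49i^4/(4k^6)\le49k^{-6}\sum_{j\le i}j^3$. Exchange the order of summation, and apply
\eqref{eq:slopes} to $K_{\max\{j,r\}}$:
\[
\sum_{I\text{ inner}}\emp(I)^2\Delta_I
\le\frac{49}{k^6}\sum_{j=1}^kj^3\sum_{I\subseteq K_{\max\{j,r\}}}\Delta_I
\le\frac{49}{k^6}\sum_{j=1}^kj^3\cdot\frac{8k^3}{j^3}=O(k^{-2}).
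\]
Therefore $\sum_{I\text{ inner}}e_I=O(\eta)$.

\medskip\noindent\emph{Step 2: the cost of $h$ is small.}
Let $I$ be inner. On each half $J$ of $I$ we have
$|L_I(J)-g_I(J)|\le|L_I(J)-q(J)|+|q(J)-\emp(J)|\le e_I+d_I$. Since $L_I=q$ on $\partial I$,
Lemma~\ref{lem:halves} with $\ell=L_I-g_I$ gives $\cost_I(q)\le4(e_I+d_I)$. Thus
\begin{equation}\label{eq:costq}
\sum_{I\text{ inner}}\cost_I(q)=O(\eta).
\end{equation}
Let $u$ equal $q$ on $K_{r+1}$ and $0$ elsewhere. This function is log-concave.
Consider an endpoint $x$ of any cell $I$. If $x\notin K_{r+1}$, then $u(x)=0$ and $I$ is disjoint
from $K_{r+1}$. If $x\in K_{r+1}$, then $u(x)=q(x)$ and $I$ is inner: on $\Z$ because $x\in I$,
and on $\R$ because $K_{r+1}$ lies in the interior of $K_r$. By \eqref{eq:zero}, \eqref{eq:costq}
and \eqref{eq:tails},
\[
\cost(u)\le\sum_{I\text{ inner}}\cost_I(q)+4\emp(D\setminus K_{r+1})=O(\eta).
\]
Proposition~\ref{prop:fit} now gives $\cost(h)\le3\,\cost(u)+12k^{-2}=O(\eta)$.

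\medskip\noindent\emph{Step 3: small cost implies small distance.}
On an inner cell, \eqref{eq:geom} shows that $h/G_I$ lies between the values of $h/q$ at the two
endpoints. Also $G_I\le2\min_{\partial I}q$, by Lemma~\ref{lem:cell}. So
$|h-G_I|\le2\max_{\partial I}|h-q|$ on $I$, and
\[
\|h-q\|_1^I\le e_I+2\,\cost_I(h)+2\,\cost_I(q).
\]
On any other cell, \eqref{eq:geom} and \eqref{eq:zero} give
$h(I)\le|I|\max_{\partial I}h\le\cost_I(h)+4\emp(I)$.
The cells cover $K_1$ up to a set of size zero, and $h$ vanishes outside $K_1$. Summing,
\[
\|h-q\|_1\le2\,\cost(h)+\sum_{I\text{ inner}}\bigl(e_I+2\,\cost_I(q)\bigr)
+4\emp(D\setminus K_r)+q(D\setminus K_r).
\]
The first two terms are $O(\eta)$ by Steps 1 and 2. The last two add up to at most
$10t_r+\eta=O(\eta)$.

Finally, if $h(D)>0$ then $\|\bar h-h\|_1=|1-h(D)|\le\|h-q\|_1$, and so
$\dtv(\bar h,q)\le\|h-q\|_1$. The last inequality also holds if $h(D)=0$, since its right side is
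then $1$. Hence $\dtv(\bar h,q)=O(\eta)$.
\end{proof}

\section{Discussion and Future Directions}\label{sec:disc}

We have made no attempt to reduce the constant in front of $\opt$. When computation is ignored, the
factor $3$ is attainable on $\R$~\cite{BHM22}, and it would be interesting to reach it in
near-linear time.

The question in~\cite{DKS16} about properly learning mixtures of log-concave densities is not
addressed here. Our greedy loop relies on every conflict being witnessed by at most three windows,
and we know of no comparable witness for mixtures.

\end{document}
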